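\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\V}{\mathcal{V}}

\title{A Short Proof of the Complexity Bound for the\\ Higher-Order Voronoi Diagram of Line Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papadopoulou and Zavershynskyi proved that the order-$k$ Voronoi diagram of $n$ disjoint line segments has complexity $O(k(n-k))$. We give a short proof that examines only two or three segments at a time. Each bisector is split into two directed branches. Of the three branches through a Voronoi vertex, two move up one order and one moves down, because a convex quadrilateral has exactly one diagonal at each corner. The number of vertices is then read off from the orders at which the branches start and end. The count gives the sharp bound of $4k(n-k)-2n$ vertices. From it we also derive the known bounds for planar straight-line graphs, for intersecting segments, and for the $L_p$ metrics, $1\le p\le\infty$.
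\end{abstract}

\section{Introduction}

The \emph{order-$k$ Voronoi diagram} of $n$ sites in the plane groups together the points that have the same $k$ nearest sites. Its extreme cases, $k=1$ and $k=n-1$, are the nearest-site and the farthest-site diagram. For point sites, Lee~\cite{Lee} proved that its complexity is $O(k(n-k))$. For line segments a single region can fall into $\Omega(n)$ faces, yet Papadopoulou and Zavershynskyi~\cite{PZ} proved that the same bound holds.

Two routes to this theorem are available. The first, taken in~\cite{PZ}, follows Lee. One shows that inside each face of order $k+1$ the order-$k$ diagram is a tree, using the structure of the farthest-segment diagram~\cite{ADK}. Euler's formula then gives a recurrence, whose solution counts faces in terms of unbounded edges. Bohler et al.~\cite{BCKLPZ} extended this route to abstract Voronoi diagrams, and obtained sharp constants by an elementary count of the unbounded edges. The second route is due to Bae, Oliver and Papadopoulou~\cite{BOP25,BOP26}. It starts from the sizes of the first-order diagrams of all subsets of the sites and converts them, by the Clarkson--Shor technique~\cite{CS}, into a formula in terms of unbounded edges. On both routes the formula rests on the global structure of some planar diagram.

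In this paper we obtain the formula from a local observation instead. Move a disk so that it keeps touching two segments while its top point rises, and record how many segments its interior meets. This number changes only when the disk touches a third segment. Each such disk is visited by three motions, and the number goes up in two of them and down in one. Hence these disks can be counted from the initial and final values alone. The proof needs no nearest or farthest diagram, no Euler formula, no recurrence and no sampling. It is complete in Sections~\ref{sec:prelim} and~\ref{sec:main}.

Several ingredients are borrowed. Ordering disks by their top points is the idea of Fortune's sweep~\cite{Fortune}, which was adapted to order-$k$ diagrams of segments, as an algorithm, in~\cite{ZP}. The closest precedent for our count is the work of Rosenberger~\cite{Ros}, who derived $O(k(n-k))$ bounds for additively weighted points from such a sweep. We have not compared the two arguments in detail, and we claim no priority for point or disk sites. Counts of entering and leaving events are also familiar from the study of $j$-facets~\cite{Welzl}. Lemma~\ref{lem:ends} is the bound on unbounded edges from~\cite{BCKLPZ}, proved in the manner of Alon and Gy\H{o}ri~\cite{AG}. The bounds themselves are known; what we contribute is the proof.

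Section~\ref{sec:prelim} fixes notation and describes a moving disk. Section~\ref{sec:main} proves the theorem for disjoint segments. Sections~\ref{sec:pslg}, \ref{sec:cross} and~\ref{sec:lp} derive the extensions given in~\cite{PZ}: planar straight-line graphs, intersecting segments, and the $L_p$ metrics. Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $S$ be a set of $n$ closed line segments, let $1\le k\le n-1$, and write $d_s(x)$ for the distance from a point $x$ to a segment $s$. The order-$k$ region of a $k$-subset $H\subset S$ consists of the points that are strictly nearer to every segment of $H$ than to every other segment. These regions form the diagram $\V_k(S)$. Its \emph{complexity} is its total number of vertices, edges and faces.

A closed disk or halfplane \emph{cuts} a segment if its interior meets the segment, \emph{touches} it if only its boundary does, and \emph{misses} it otherwise. Its \emph{depth} is the number of segments that it cuts. Until the end of Section~\ref{sec:main} the segments are disjoint and, as in~\cite{PZ}, in \emph{general position}: no disk touches four segments and no three endpoints are collinear.

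Each point $x$ of the bisector $b(s,t)=\{x: d_s(x)=d_t(x)\}$ is the center of a disk $D(x)$, of radius $r(x)$, that touches $s$ and $t$. A disk that touches three segments is a \emph{triple disk}. Let $v_j$ be the number of triple disks of depth $j$, with $v_j=0$ for $j<0$. A point lies outside all regions exactly when its $k$th and $(k+1)$st smallest distances agree. Therefore:
\begin{itemize}
\item the vertices of $\V_k(S)$ are the centers of the triple disks of depth $k-1$ or $k-2$;
\item its edges are the maximal arcs of bisectors along which $D(x)$ touches just two segments and has depth $k-1$.
\end{itemize}

We use the following standard facts about one or two segments. Exactly two halfplanes touch both $s$ and $t$; they correspond to the two sides of the convex hull of $s\cup t$ that join $s$ to $t$. The bisector $b(s,t)$ is a simple curve, unbounded in both directions, and along its two ends $D(x)$ tends to these two halfplanes (see~\cite{LD}; Lemma~\ref{lem:general} proves this again). Off $s$, the function $d_s$ is $C^1$ with gradient $-u_s$, where $u_s$ is the unit vector from $x$ towards the nearest point of $s$. On $b(s,t)$ we have $u_s\ne u_t$, so the bisector is a $C^1$ curve.

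Let $e$ be a unit vector, which we regard as pointing upwards. The top point of $D(x)$ has height $\tau(x)=\langle e,x\rangle+r(x)$. The first lemma says that a moving disk advances on one side of the chord through its touching points and retreats on the other.

\begin{lemma}\label{lem:speed}
Let $x$ move along $b(s,t)$ with velocity $w\ne0$, and put $L(u)=\langle w,u\rangle+r'$, where a prime denotes the time derivative. The affine function $L$ vanishes exactly on the line through $u_s$ and $u_t$. Moreover, $\tau'=L(e)$, and $(r-d_c)'=L(u_c)$ for every segment $c$ that $D(x)$ touches.
\end{lemma}
\begin{proof}
Both formulas are the chain rule. Since $r-d_s$ and $r-d_t$ vanish identically, $L(u_s)=L(u_t)=0$. Since $w\neq 0$, the function $L$ is not constant.
\end{proof}

Three points of a circle are never collinear. So if $D(x)$ touches a third segment $c$, then $L(u_c)\ne0$, and triple disks are isolated along the bisector. They do not occur far out, because a limit halfplane touches no third segment. Hence there are finitely many of them. We may thus choose $e$ so that all endpoints have different heights and no triple disk touches a segment at its top point. Number the segments $s_1,\dots,s_n$ so that their lower endpoints $q_1,\dots,q_n$ have increasing heights.

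\section{Branches and Structural Complexity}\label{sec:main}

We split each bisector into two branches and determine the depth at their starts (Lemma~\ref{lem:starts}), its changes along the way (Lemma~\ref{lem:steps}), and the depth at their ends (Lemma~\ref{lem:ends}).

Consider the disks with top point $q_j$. They all touch $s_j$, they are nested, and their interiors fill the open halfplane below $q_j$. As they grow they reach $s_1,\dots,s_{j-1}$, one at a time by the choice of $e$, and no further segment. The center of the disk that touches $s_i$, $i<j$, is the \emph{base} of $b(s_i,s_j)$. It splits the bisector into two \emph{branches}, which we direct away from it.

\begin{lemma}\label{lem:starts}
For each $j\ge2$, the bases of the bisectors $b(s_i,s_j)$, $i<j$, have the depths $0,1,\dots,j-2$, in some order. Along every branch, after its base, $\tau'>0$.
\end{lemma}
\begin{proof}
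The first claim follows from the nesting. A disk that touches $s_j$ reaches at least the height of $q_j$, so the base minimizes $\tau$ on $b(s_i,s_j)$. It remains to show that $\tau'$ vanishes nowhere else. If $\tau'=0$, then $e$ is $u_{s_i}$ or $u_{s_j}$ by Lemma~\ref{lem:speed}. So the disk touches one of the two segments at its top point, which must then be $q_i$ or $q_j$. Since $q_i$ is too low, it is $q_j$, and we are at the base.
\end{proof}

\begin{lemma}\label{lem:steps}
Three branches pass through the center of a triple disk of depth $j$. Along two of them the depth changes there from $j$ to $j+1$, and along the third from $j+1$ to $j$.
\end{lemma}
\begin{proof}
Let the disk touch $s$, $t$ and $c$. On the branch of $b(s,t)$ we have $L(e)=\tau'>0$. By Lemma~\ref{lem:speed}, the segment $c$ enters the disk if $u_c$ and $e$ lie on the same side of the chord $u_su_t$, and it leaves the disk if the chord separates them. The four points $e,u_s,u_t,u_c$ of the unit circle are the corners of a convex quadrilateral. Of the three chords spanned by $u_s,u_t,u_c$, two are sides, which do not separate the remaining corners, and one is a diagonal, which does.
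\end{proof}

Far out, the depth along a branch is that of its limit halfplane. For $0\le k\le n-1$, let $X_k$ be the number of branches that start with depth at least $k$, and let $Y_k$ be the number that end with depth at least $k$. Put $m=n-k-1$. Lemma~\ref{lem:starts} gives
\begin{equation}\label{eq:X}
X_k=2(1+2+\dots+m)=m(m+1).
\end{equation}

\begin{lemma}\label{lem:ends}
$Y_k\le m(m+1)+2km$.
\end{lemma}
\begin{proof}
We count the halfplanes of depth at least $k$ that touch two segments $s_i,s_j$, $i<j$. Such a halfplane misses fewer than $m$ segments.

Fix $i$. Start with the halfplane below $q_i$, which misses all $s_j$ with $j>i$, and roll it once around $s_i$. It touches each of these $n-i$ segments twice, never two of them at once, and it misses each of them before the first touch and after the second. At a first touch it therefore misses all segments whose first touch is still to come. So only the last $m$ first touches can count. Symmetrically, only the first $m$ second touches can count. Hence $Y_k\le 2\sum_{i=1}^{n-1}\min\{m,n-i\}=m(m+1)+2km$.
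\end{proof}

\begin{theorem}\label{thm:main}
For $n$ disjoint line segments, $v_{k-1}\le 2k(n-k-1)$. The order-$k$ Voronoi diagram has at most $4k(n-k)-2n$ vertices, and its complexity is $O(k(n-k))$.
\end{theorem}
\begin{proof}
Follow all branches from start to end. The number of steps from depth $k-1$ to depth $k$, minus the number of steps from $k$ to $k-1$, is $Y_k-X_k$. By Lemma~\ref{lem:steps}, each triple disk of depth $k-1$ contributes $2-1$ to this difference, and nothing else contributes. Thus
\begin{equation}\label{eq:flow}
v_{k-1}=Y_k-X_k ,
\end{equation}
which is at most $2km=2k(n-k-1)$ by~\eqref{eq:X} and Lemma~\ref{lem:ends}. So $\V_k(S)$ has $v_{k-1}+v_{k-2}\le 4k(n-k)-2n$ vertices.

Each edge either contains a base or starts at a vertex. By Lemma~\ref{lem:starts} there are $n-k$ bases of depth $k-1$. By Lemma~\ref{lem:steps}, one edge starts at each vertex of depth $k-1$ and two start at each vertex of depth $k-2$. Hence there are $v_{k-1}+2v_{k-2}+n-k=O(k(n-k))$ edges. The number of faces exceeds the number of edges by at most one.
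\end{proof}

\paragraph{Remark.}
The exact number $F_k$ of faces follows as well. An edge starts at every vertex and $\tau$ increases along it, so the diagram becomes connected when a vertex at infinity is added. Euler's formula then gives
\[
F_k=v_{k-2}+n-k+1\le(2k-1)(n-k)+1,
\]
the sharp bound of~\cite{BCKLPZ}. If $U_i$ counts the unbounded edge ends of $\V_i(S)$, then $Y_{k-1}=\sum_{i\ge k}U_i$, and~\eqref{eq:flow} turns this into the formula $F_k=1-(n-k)^2+\sum_{i\ge k}U_i$ of~\cite{PZ}.

\section{Planar Straight-Line Graphs}\label{sec:pslg}

Now let the segments meet, but only at common endpoints. Let $D_k(x)$ be the smallest disk centered at $x$ that meets at least $k$ segments. The augmented diagram of~\cite{PZ} labels $x$ by the set of segments that $D_k(x)$ meets and, if there are more than $k$, also by the common endpoint at which it touches them. Its regions are the open sets of constant label.

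Endpoints and open segments are called \emph{elementary sites}. A \emph{contact} of a disk is an elementary site containing a point at which the disk touches a segment. If the line of a segment is tangent to the disk at an endpoint of that segment, the open segment also counts as a contact. As in~\cite{PZ}, we assume that no disk of positive radius has more than three contacts, and we reduce to the disjoint case by shortening the segments.

\begin{theorem}\label{thm:pslg}
The order-$k$ Voronoi diagram of $n$ segments that form a planar straight-line graph has complexity $O(k(n-k))$.
\end{theorem}
\begin{proof}
Choose $e$ so that all endpoints have different heights. The label is locally constant where $D_k(x)$ has a single contact. So all edges of the diagram lie in the set $G$ of points where it has at least two, and it suffices to bound the size of $G$. For $y$ near $x$, the contacts of $D_k(y)$ are among those of $D_k(x)$. Hence $G$ is a plane graph whose edges follow bisectors of elementary sites.

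Call a disk \emph{special} if it has an endpoint $q$ as a contact, and either $q$ is its top point or its tangent at $q$ contains a segment incident to $q$. As vertices of $G$ we take the points $x\in G$ for which $D_k(x)$
\begin{enumerate}
\item[(a)] has radius zero, so that $x$ is an endpoint; or
\item[(b)] is special and touches segments at two or more points; or
\item[(c)] is not special and has three contacts.
\end{enumerate}
Vertices of kinds (b) and (c) have degree at most six. Every edge has a vertex at one end at least. Indeed, an edge with one touching point lies on a normal ray issuing from an endpoint. Along an edge with two touching points, $\tau$ is strictly monotone by Lemma~\ref{lem:speed}, and the disks stay bounded as $\tau$ decreases, since no two endpoints have equal heights. It remains to count the three kinds.

(a) An edge at an endpoint $q$ follows a normal of a segment incident to $q$, or bisects a wedge between two such segments that has $k-1$ or $k-2$ others inside. So the degree is $O(\deg q)$, and these degrees sum to $O(n)$.

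(b) The special disks form $O(n)$ nested families, each given by an endpoint, a tangent line and a side. A segment touched at a second point is missed by all smaller members of the family and cut by all larger ones. So the vertices in one family differ both in the number of segments cut, which is less than $k$, and in the number missed, which is at most $n-k$. This gives $O(n\min\{k,n-k+1\})=O(k(n-k))$ vertices.

(c) Let the disk have depth $j$, and let $A_1,A_2,A_3$ be the sets of segments touched at its three contacts. Then $j<k\le j+|A_1|+|A_2|+|A_3|$. So there are integers $0\le\alpha_i<|A_i|$ with
\[
k-3\le j+\alpha_1+\alpha_2+\alpha_3\le k-1 .
\]
Shorten each $s_l$ by $\varepsilon^l$ at both ends, which makes the segments disjoint. Fix a small neighborhood $N$ of the vertex. If $s_l$ was touched at an endpoint, its distance grows by $\Theta(\varepsilon^l)$ throughout $N$, because the disk is not special. So for small $\varepsilon$ the members of each $A_i$ have a fixed strict order by distance on $N$. Let $t_i\in A_i$ be the member with exactly $\alpha_i$ nearer members.

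Before the shortening, the map $(d_{t_1}-d_{t_3},\,d_{t_2}-d_{t_3})$ vanishes at the vertex. Its derivative there is invertible, because $u_{t_1},u_{t_2},u_{t_3}$ are not collinear. It thus has winding number $\pm1$ on a small circle around the vertex, and every continuous map uniformly close to it has a zero in $N$. Hence the shortened segments have a triple disk of depth $j+\alpha_1+\alpha_2+\alpha_3$ centered in $N$. This persists under a further, much smaller, perturbation into general position. Taking disjoint neighborhoods for distinct vertices, we find at most $v_{k-1}+v_{k-2}+v_{k-3}$ vertices of this kind, where the $v_j$ refer to the perturbed segments. Theorem~\ref{thm:main} bounds this by $O(k(n-k))$.
\end{proof}

\section{Intersecting Segments}\label{sec:cross}

We return to the general position of Section~\ref{sec:prelim}, but allow $I$ pairs of segments to cross, with no three segments through one point. Bases are defined as before. Each crossing adds two branches.

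\begin{lemma}\label{lem:general}
The bisector of two disjoint segments consists of two branches that start at its base. If the segments cross, there are two more, which start at the crossing with depth $0$. Every branch runs to infinity with $\tau$ increasing, and the branches of one bisector tend to distinct halfplanes touching both segments.
\end{lemma}
\begin{proof}
Away from the crossing $z$, if there is one, the two touching points differ, so the bisector is locally a $C^1$ curve. As in Lemma~\ref{lem:starts}, the base is the minimum of $\tau$ and its only critical point. Removing the base and $z$ leaves arcs, which we direct by increasing $\tau$.

Two arcs leave the base. Near $z$ the bisector consists of four rays, formed by the centers of the disks inscribed in the four wedges at $z$. In the wedge that opens downwards these disks lie below $z$, and in the other three they reach above $z$. So one arc arrives at $z$ and three leave it. Join the arriving arc to one of the three.

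Any unbounded sequence of the disks $D(x)$ has a subsequence that tends to a halfplane touching both segments. There are finitely many such halfplanes. Each is bounded by a line through two endpoints, which is not horizontal, so $\tau\to\infty$ along the sequence. Consequently every arc, followed backwards, leads to the base or to $z$. Followed forwards, it leads to $z$ or to infinity, where its disks converge to one halfplane. Large disks near that halfplane pass through the two endpoints on its boundary, and there is only one such disk of each radius. So distinct branches have distinct limits.
\end{proof}

Lemma~\ref{lem:steps} is unaffected, and so are \eqref{eq:X} and~\eqref{eq:flow} for $k\ge1$. There are $n(n-1)+2I$ branches, so
\begin{equation}\label{eq:small}
v_{k-1}\le n(n-1)+2I-m(m+1)\le 2kn+2I .
\end{equation}
For large $k$ we need a replacement for Lemma~\ref{lem:ends}. We use the dual wedges of~\cite{EMPRWW,PZ}, with the familiar device of averaging over levels in place of sampling.

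\begin{lemma}\label{lem:wedges}
For segments that may cross, $Y_k=O(nm)$, where $m=n-k-1$.
\end{lemma}
\begin{proof}
We count the halfplanes that touch two segments and miss fewer than $m$, and may assume $m\ge1$. After a small perturbation, which preserves this number, the lines through pairs of endpoints have distinct finite slopes. By symmetry it suffices to count halfplanes of the form $y\ge\mu x+c$. Such a halfplane touches $s$ if $c=f_s(\mu)$ and misses $s$ if $c>f_s(\mu)$, where $f_s(\mu)=\max_{(x,y)\in s}(y-\mu x)$. The graph of $f_s$ consists of a left ray and a right ray with a common apex. We must count the crossings of rays that have fewer than $m$ rays below them.

The \emph{rank} of a crossing of two rays of the same kind is the number of rays of that kind below it. Charge a crossing of two right rays to the one that is higher afterwards. The other stays below it forever, so each right ray is charged for at most $2m$ crossings of rank less than $2m$. Left rays are symmetric. This makes at most $4nm$ crossings of rank less than $2m$. Hence for some $M$ with $m<M\le2m$, at most $4n$ crossings have rank $M-1$.

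Call a ray \emph{active} at $\mu$ if it is present at $\mu$ and is among the $M$ lowest of its kind. As $\mu$ increases, rays become active at most $7n$ times: at most $n$ initially, one at each crossing of rank $M-1$, and at most two at each apex. At a crossing that we wish to count, both rays are active. Charge it to the later of their two most recent activations. At that moment the other ray was one of at most $2M$ active rays, and two rays cross only once. So there are at most $7n\cdot2M\le28nm$ such crossings.
\end{proof}

\begin{theorem}\label{thm:cross}
The order-$k$ Voronoi diagram of $n$ segments with $I$ crossings has complexity $O(k(n-k)+I)$ for $k<n/2$, and $O(k(n-k))$ for $k\ge n/2$.
\end{theorem}
\begin{proof}
There are $v_{k-1}+v_{k-2}$ vertices of degree three and, for $k=1$ only, $I$ further vertices of degree four. Every edge starts at a vertex or contains one of $n-k$ bases. For $k<n/2$ apply~\eqref{eq:small}. For $k\ge n/2$ apply $v_{k-1}+v_{k-2}\le Y_k+Y_{k-1}=O(n(n-k))$.
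\end{proof}

\section{The $L_p$ Metrics}\label{sec:lp}

Let first $1<p<\infty$, so that disks are smooth and strictly convex. Let $u_s$ be the outer normal of the disk at its touching point with $s$, and scale $u_s$ and $e$ to length one in the dual norm. Then $d_s$ is still $C^1$ off $s$ with gradient $-u_s$, and the top of the disk still has height $\langle e,x\rangle+r$. The dual unit circle is strictly convex, which is all that Lemmas~\ref{lem:speed} and~\ref{lem:steps} require.

Three further properties of disks were used, and each follows from smoothness and strict convexity:
\begin{itemize}
\item the disks with a given tangent at a given point, on one side of it, are strictly nested and their interiors fill an open halfplane;
\item growing disks that touch a fixed segment have only halfplanes as limits;
\item at most one disk of a given radius has two given points on its boundary and its center on a given side of their line.
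\end{itemize}
Lemma~\ref{lem:general} supplies the shape of the bisectors, and Lemmas~\ref{lem:ends} and~\ref{lem:wedges} concern only halfplanes. So all the preceding proofs apply, with constants independent of $p$.

The $L_1$ metric is a rotated and scaled copy of $L_\infty$, so only $L_\infty$ remains. Its disks are axis-parallel squares. Here bisectors can overlap or have interior points, so general position needs an interpretation, which~\cite{PZ} leaves implicit. We allow common endpoints and proper crossings, with no three segments through a crossing. The contacts of a square or of an axis-parallel quadrant are the elementary sites in which it touches segments. We assume the following generic conditions: no two endpoints share a coordinate; no quadrant has three contacts; and no square of positive size has more than three contacts, where an endpoint at a corner counts twice.

\begin{lemma}\label{lem:squares}
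The bounds of Theorems~\ref{thm:pslg} and~\ref{thm:cross} hold in $L_\infty$.
\end{lemma}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:pslg}. Now call a square special if one of its contacts is an endpoint at a corner, and add to $G$ the points $x$ with $D_k(x)$ special. Along an edge of $G$ the center moves on a line and the radius is an affine function. The edge cannot be the whole line: the radius would be constant, and the square would leave its contacts. So every edge has a vertex.

(a) The endpoints again have total degree $O(n)$. The crossings are further vertices of radius zero and degree at most four. They occur only for $k\le2$, and if also $k\ge n/2$, then $n\le4$.

(b) Each endpoint $q$ is a corner of four nested families, and each family contains at most $\min\{k,n-k+1\}$ vertices, as before. Such a vertex has degree $O(\deg q)$, since only $q$, the open segments at $q$, and one other site can be contacts nearby. The total degree is $O(k(n-k))$.

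(c) Near the vertex, the distances to the three contacts are affine functions. Their gradients are distinct points of the dual unit circle, which is a diamond. If they were collinear they would lie on one of its sides, and the quadrant at the corresponding corner of the square would have three contacts. So the winding argument applies. After shortening the segments, replace $L_\infty$ by $L_p$ with $p$ large, which changes distances arbitrarily little on bounded sets, and then perturb into general position. The number of these vertices is at most $v_{k-1}+v_{k-2}+v_{k-3}$, taken in $L_p$. This is $O(kn+I)$ by~\eqref{eq:small}, and $O(n(n-k))$ by~\eqref{eq:flow} and Lemma~\ref{lem:wedges}.
\end{proof}

The stronger bound for large $k$ holds because only a few segments matter.

\begin{lemma}\label{lem:few}
For non-crossing segments in $L_\infty$, there is a set $S'\subseteq S$ of at most $12(n-k+1)$ segments with $\V_k(S)=\V_{k'}(S')$, where $k'=|S'|-(n-k)$.
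\end{lemma}
\begin{proof}
Put $h=n-k+1$. At each point, order the segments by decreasing distance, breaking ties by index. Let $S'$ consist of the segments that are among the first $h$ at some point. The radius of $D_k(x)$ is the $h$th largest distance from $x$. So passing to $S'$ and $k'$ changes neither this square nor the set of segments that it misses, and the diagrams agree.

Let $s$ be among the first $h$ at $x$, and let $Q_s$ be the square centered at $x$ that touches $s$. It misses fewer than $h$ segments. Either the line of a side of $Q_s$ separates it from $s$, or a corner of $Q_s$ is an interior point of $s$.

Suppose that the line of the right side separates them. A segment whose left endpoint lies further right than that of $s$ is farther from $x$, and one with the same left endpoint is at least as far. So $s$ is among the first $h$ segments when they are ordered by their left endpoints from right to left, with ties broken by index. Thus each side accounts for at most $h$ segments.

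Suppose that $s$ and $t$ both pass through the upper right corners of their squares, so that both have negative slope. As they do not cross, one of them, say $t$, lies weakly on one side of the line through the other. If $t$ lies above that line, then $Q_s$ misses $t$. If it lies below, then $Q_t$ misses $s$. So if there are $N$ such segments, then $\binom N2\le N(h-1)$, and $N<2h$. Four sides and four corners give $|S'|\le12h$.
\end{proof}

Applying Lemma~\ref{lem:squares} to $S'$ gives the last line of the following summary.

\begin{theorem}
In the $L_p$ metric, $1\le p\le\infty$, the order-$k$ Voronoi diagram of $n$ line segments in general position with $I$ crossings has complexity
\[
\begin{array}{ll}
O(k(n-k)+I) & \text{if } k<n/2,\\[2pt]
O(k(n-k)) & \text{if } k\ge n/2,\\[2pt]
O((n-k)^2) & \text{if } k\ge n/2,\ I=0 \text{ and } p\in\{1,\infty\}.
\end{array}
\]
The bounds for $I=0$ also hold for planar straight-line graphs.
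\end{theorem}

\section{Concluding Remarks}\label{sec:end}

The $O(k(n-k))$ bound comes down to the identity $v_{k-1}=Y_k-X_k$ and two counts, one with a growing disk and one with a rolling halfplane. Faces play no part in the identity, so disconnected regions cause no extra work. The proof does use the height of a disk, and for that reason it does not cover the abstract diagrams of~\cite{BCKLPZ,BOP26}. It would be interesting to know whether every admissible system of abstract bisectors can be split into directed branches that satisfy Lemma~\ref{lem:steps} and start at the depths given in Lemma~\ref{lem:starts}.

\end{document}
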